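\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\CC}{\textnormal{C}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
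\newcommand{\mincut}{\textnormal{min-cut}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Min-Cut Theorems for Network Decoding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multicast over an \textit{arbitrary} acyclic network and a large alphabet, when an omniscient adversary can corrupt $t$ edges from a prescribed set. If the min-cut is $\mu\ge 2t$, end-to-end coding achieves the rate $\mu-2t$. We characterize the networks in which this rate is optimal, and prove that all others have capacity at least $\mu-2t+1$. For one error, this determines the capacity of every network that has a vulnerable edge in a minimum cut, and the capacity of every other network to within one symbol. For any $t$, we then prove a general lower bound in which suitable errors are charged only as erasures. When the vulnerable edges are pairwise incomparable and well connected to the terminals, this bound becomes a min-cut formula that is within $t$ of the capacity, and the constant $t$ is best possible. Our codes are linear over a polynomial ring, except that each node also reports the inner products of the packets it receives.
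\end{abstract}

\section*{Introduction}

If an adversary may corrupt any $t$ edges of a multicast network with min-cut $\mu\ge 2t$, then the capacity over large alphabets is $\mu-2t$. It is achieved by a linear network code and an end-to-end outer code~\cite{CY,SKK}. Much less is known when only the edges in a prescribed set are vulnerable. Beemer, K\i l\i\c{c} and Ravagnani~\cite{BKR}, building on~\cite{RK,BR}, showed that the intermediate nodes may then have to decode, and posed the problem of computing the capacity of an arbitrary network. Their codes are designed for 2-level networks and for individual examples. The later capacity computations in~\cite{Kurz,CMRS,HKKR} also concern particular families.

The closest general results come from two related models. Kosut, Tong and Tse~\cite{KTT} introduced \textit{polytope codes} and used them to achieve a cut-set bound against one adversarial node, in planar networks that satisfy certain degree conditions. Kim, Ho, Effros and Avestimehr~\cite{KHEA} gave upper bounds and non-linear schemes for links of unequal capacities. On the negative side, Huang, Ho, Langberg and Kliewer~\cite{HHLK} proved that, already for one restricted error, deciding whether the rate $\mu$ can be attained exactly is at least as hard as the multiple-unicast problem.

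In this paper we construct codes for networks of any topology and with any number of terminals. Let $\CC_\infty$ be the limit of the 1-shot capacity as the alphabet grows. Our main results are the following.
\begin{enumerate}
\item For every network with $\mu\ge2t$, either $\CC_\infty=\mu-2t$ or $\CC_\infty\ge\mu-2t+1$. A condition on the minimum cuts decides which alternative holds (Theorem~\ref{thm:dich}).
\item For $t=1$, if some minimum cut contains a vulnerable edge, then $\CC_\infty$ equals a cut-set bound and can be computed in polynomial time. In all other networks $\mu-1\le\CC_\infty\le\mu$ (Corollary~\ref{cor:one}).
\item For every network and every $t$, we give a lower bound in which some corrupted edges cost no more than their deletion (Theorem~\ref{thm:erase}). Under two connectivity assumptions it yields
\[
\CC_\infty\ \ge\ \min_{\mE'}\Big(|\mE'|-t-\min\big\{t,\lfloor v(\mE')/2\rfloor\big\}\Big),
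\]
where $\mE'$ ranges over the edge-cuts and $v(\mE')$ counts the vulnerable edges in $\mE'$. This locates the capacity in an interval of length at most $t$, where end-to-end coding leaves one of length up to $2t$ (Corollary~\ref{cor:nu}). The constant $t$ cannot be improved (Theorem~\ref{thm:window}).
\end{enumerate}

Coding over the integers in order to make packets comparable is the idea behind polytope codes~\cite{KTT}. Fan, Kosut and Wagner~\cite{FKW} implemented it with headers that contain inner products, and the underlying use of spheres goes back to Behrend~\cite{Beh}. We also use the standard device of specializing a generic code to a routing scheme~\cite{KM}. Our contribution consists of two arguments that make such headers effective in arbitrary networks. The first is a count of transcendence degrees. The second uses polynomial coefficients to force part of a harmful error to be orthogonal to the packet it corrupts.

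Section~\ref{sec:motiv} presents a motivating example, and Section~\ref{sec:model} contains the model and the upper bounds. The codes are introduced in Section~\ref{sec:codes}. Sections~\ref{sec:dich} and~\ref{sec:erase} prove the two main theorems, and Section~\ref{sec:window} returns to the example to establish sharpness. Section~\ref{sec:open} lists what remains open.

\section{Problem Statement and Motivation}
\label{sec:motiv}

Let $a\ge b\ge 2t$ be integers. The \textbf{window network} $\mathfrak W_{a,b}$ has a source $S$, a terminal $T$, and intermediate nodes $V_1,\ldots,V_a$ and $R_1,\ldots,R_b$. There is one edge from $S$ to each $V_i$ and one from each $R_j$ to $T$. Moreover, $R_j$ receives one edge from each of $V_j,\ldots,V_{j+a-b}$. The adversary may corrupt $t$ of the edges leaving $S$. This is a simple 3-level network in the terminology of~\cite{BKR}.

End-to-end coding achieves the rate $b-2t$, while the cut-set bounds give $\min\{a-2t,b\}$. The schemes of~\cite{BKR} close such gaps by letting a node correct or detect errors in a local code. Here, however, each $R_j$ sees only a short window of the codeword. When $a$ is large compared with $t$ and $a-b$, a code of high rate has almost no redundancy in most windows.

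We will see that the capacity is nevertheless $\min\{a-2t,\,b-t\}$, up to a term that vanishes as $a\to\infty$ with $t$ and $a-b$ fixed. For $b=a-t$, the cut-set bound is achieved in the limit of large alphabets, and it exceeds the end-to-end rate by $t$. For $b=a-2t$, the capacity stays almost $t$ below the cut-set bound over every alphabet. Thus an error costs two symbols at the vulnerable cut and one symbol at the protected cut. Our aim is to prove statements of this kind for general networks.

\section{Networks, Capacities, and Cuts}
\label{sec:model}

We work in the model of~\cite{BKR}, which we briefly recall.

\begin{definition}
A \textbf{network} $\mN=(\mV,\mE,S,\mathbf T)$ is a finite directed acyclic multigraph with a \textbf{source} $S$ and a non-empty set of \textbf{terminals} $\mathbf T\subseteq\mV\setminus\{S\}$. No edge enters $S$ or leaves a terminal, and each vertex lies on a path from $S$ to a terminal. An edge $e$ \textbf{precedes} an edge $e'\ne e$ if some directed path starts with $e$ and ends with $e'$.
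\end{definition}

We fix a total order of $\mE$ that extends this relation, a set $\mU\subseteq\mE$ of \textbf{vulnerable} edges, and an integer $t\ge1$. An \textbf{attack set} is a subset of $\mU$ of size at most $t$. The sets of edges entering and leaving a vertex $V$ are $\inn(V)$ and $\out(V)$.

\begin{definition}
Let $\mA$ be a finite alphabet with $|\mA|\ge2$. A \textbf{network code} assigns a function $\mA^{\inn(V)}\to\mA^{\out(V)}$ to each intermediate node $V$. An \textbf{outer code} is a non-empty set $\mC\subseteq\mA^{\out(S)}$. When a codeword is transmitted, the adversary chooses an attack set and replaces the symbols on it arbitrarily. The outer code is \textbf{unambiguous} if transmissions of distinct codewords never produce the same input at any terminal. The \textbf{1-shot capacity} $\CC_1(\mN,\mA,\mU,t)$ is the maximum of $\log_{|\mA|}|\mC|$ over all network codes and unambiguous outer codes.
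\end{definition}

\begin{lemma}
The limit $\CC_\infty:=\lim_{|\mA|\to\infty}\CC_1(\mN,\mA,\mU,t)$ exists and equals the supremum of $\CC_1(\mN,\mA,\mU,t)$ over all alphabets.
\end{lemma}

\begin{proof}
Let $M(q)\le q^{|\out(S)|}$ be the largest size of an unambiguous code over $q$ symbols. The function $M$ is non-decreasing, since additional symbols can be read as a fixed old one. Running $j$ copies of a scheme in parallel gives $M(q^j)\ge M(q)^j$. Hence $\log_{q'}M(q')\ge\frac{j}{j+1}\log_qM(q)$ whenever $q^j\le q'<q^{j+1}$.
\end{proof}

\begin{remark}
Using the network $i$ times against an adversary who keeps the same attack set is a special case of using it once over $\mA^i$. Conversely, a 1-shot scheme can be repeated even if the attack set changes. Therefore the multishot capacities of~\cite{CMRS} lie between $\CC_1$ and $\CC_\infty$, and our results also describe their limits over large alphabets.
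\end{remark}

\begin{notation}
An \textbf{edge-cut} is a set $\mE'\subseteq\mE$ that meets all paths from $S$ to some terminal. We write $v(\mE')=|\mE'\cap\mU|$. The least size of an edge-cut is $\mu$, and a \textbf{minimum cut} is an edge-cut of that size. A subset $Z\subseteq\mE'$ is \textbf{final} in $\mE'$ if no edge of $Z$ precedes an edge of $\mE'\setminus Z$.
\end{notation}

The following bounds are essentially known; see~\cite{KHEA,KTT}. We include the proof because the precise hypothesis matters.

\begin{proposition}
\label{prop:upper}
Let $\mE'$ be an edge-cut and let $Z\subseteq\mE'\cap\mU$. Suppose that $|Z|\le t$, or that $|Z|\le2t$ and $Z$ is final in $\mE'$. Then $\CC_\infty\le|\mE'|-|Z|$.
\end{proposition}

\begin{proof}
If there are no errors outside $\mE'$, the symbols received on $\mE'$ determine the input of the terminal that it separates from $S$. When $|Z|\le t$, the adversary can overwrite $Z$ with constants. The symbols on $\mE'\setminus Z$ must then determine the codeword.

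In the second case, suppose that $|\mC|>|\mA|^{|\mE'\setminus Z|}$. Two distinct codewords produce the same symbols on $\mE'\setminus Z$, and errors on $Z$ do not affect these symbols. Partition $Z$ into attack sets $W$ and $W'$, and run the two transmissions side by side in the order of the edges. On $W$, overwrite the symbol of the first transmission with that of the second. On $W'$, do the opposite. The two transmissions now agree on $\mE'$, so $\mC$ is ambiguous.
\end{proof}

The Generalized Network Singleton Bound is stated in~\cite{BKR,HKKR} without the condition that $Z$ be final. The condition is automatic for cuts whose edges are pairwise incomparable. It cannot be dropped in general, because feedback across a cut can help, as was observed in~\cite{KHEA,KTT} for related models.

\begin{example}
\label{ex:feedback}
Take vertices $S,V_1,V_2,T$, with two parallel edges for each of $S\to V_1$, $S\to V_2$, $V_1\to V_2$ and $V_1\to T$, and a single edge $g$ from $V_2$ to $T$. Let $t=1$, and let $\mU$ consist of the two edges $S\to V_1$. The cut $\mU\cup\{g\}$ would suggest that the capacity is at most $1$.

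Now let $\mA=\{1,2\}\times\mathcal B$. The source sends $(m_1,m_2)\in\mathcal B^2$ to both $V_1$ and $V_2$, and $V_1$ forwards what it receives. Node $V_2$ sends $(i,m_i)$, where $i$ is the corrupted position, or $i=1$ if there is none. This code is unambiguous and has size $|\mA|^2/4$, so $\CC_\infty\ge2$.
\end{example}

\section{Linear Codes with Inner Product Headers}
\label{sec:codes}

In this section we reduce the construction of codes of rate close to an integer $k\ge1$ to a problem in real linear algebra. We attach to $S$ a set $\inn(S)$ of $k$ incoming \textbf{virtual edges}, which carry the message. They do not belong to $\mE$.

\begin{definition}
A \textbf{coefficient system} $\alpha$ of dimension $k$ consists of polynomials $\alpha_{e,e'}\in\R[z]$, one for each $e\in\mE$ and each edge $e'$ entering the tail of $e$. It is \textbf{integral} if they all lie in $\Z[z]$. A \textbf{run} is a family $y=(y_e)$ of elements of $\R[z]^n$, for some $n$, indexed by $\mE\cup\inn(S)$. We write $y_V=(y_e)_{e\in\inn(V)}$ and call $y_S$ the \textbf{message} of $y$. The \textbf{error} of $y$ on $e\in\mE$ is
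\[
\eps_e(y)=y_e-\sum_{e'}\alpha_{e,e'}\,y_{e'}.
\]
\end{definition}

The message and the errors can be prescribed freely, and they determine the run linearly. We regard each $y_e$ as a polynomial with coefficients in $\R^n$. The \textbf{Gram data} $G_V(y)$ is the list of all inner products between coefficients of the polynomials $y_e$, $e\in\inn(V)$.

\begin{definition}
Let $T$ be a terminal and let $W,W'$ be attack sets. A vertex is \textbf{audible} if it has a path to $T$, possibly of length zero, that avoids $W\cup W'$. Runs $y$ and $y'$ are \textbf{confusable} for $(T,W,W')$ if:
\begin{enumerate}
\item the errors of $y$ vanish outside $W$, and those of $y'$ vanish outside $W'$;
\item $y_T=y'_T$;
\item $G_V(y)=G_V(y')$ for $V=S$ and for every audible vertex $V$.
\end{enumerate}
We call $\alpha$ \textbf{separating} if, for all $n$ and all $(T,W,W')$, confusable runs have the same message.
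\end{definition}

\begin{proposition}
\label{prop:finite}
If there is an integral separating system of dimension $k$, then
\[
\CC_1(\mN,\mA,\mU,t)\ \ge\ k-O\big((\log|\mA|)^{-1/4}\big).
\]
In particular, $\CC_\infty\ge k$.
\end{proposition}

\begin{proof}
The implied constants depend only on the network and on the system $\alpha$. Let $L$ be large and put $n=L^2$. Consider the $2^{kL^4}$ messages in $(\Z[z]^n)^k$ of degree less than $L$ with coefficient entries in $\{0,\ldots,2^L-1\}$. Their Gram data take $2^{O(L^3)}$ values. We keep a set of $2^{kL^4-O(L^3)}$ messages that share the same Gram data.

A packet consists of a payload and a header. On an edge $e$, the tail sends the payload $\sum_{e'}\alpha_{e,e'}y_{e'}$, where the $y_{e'}$ are the payloads it received. The source sends empty headers. The header sent by an intermediate node consists of the Gram data of the payloads it received, together with all the headers it received.

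Define recursively $\mP_e$ as the set of packets that can be sent on $e$ when the inputs of its tail range over the sets $\mP_{e'}$, or over the chosen messages if the tail is $S$. By induction, payloads have degree at most $L+O(1)$ and entries of size $O(2^L)$, and headers consist of $O(L^2)$ integers of size $2^{O(L)}$. Thus $\log_2|\mP_e|\le L^4+cL^3$ for a constant $c$. Take the largest $L$ with $L^4+cL^3\le\log_2|\mA|$, and embed each $\mP_e$ in $\mA$. The head of $e$ reads any symbol outside $\mP_e$ as a fixed element of $\mP_e$.

Suppose that two transmissions, with attack sets $W$ and $W'$, give the same input at $T$. Unpacking the headers backwards along a path that avoids $W\cup W'$, we see that every audible vertex has the same Gram data in both. The two runs formed by the received payloads are therefore confusable, and their messages coincide. Hence the code is unambiguous, and its rate is at least $k-O(1/L)$.
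\end{proof}

\section{Arbitrary Networks: A Dichotomy}
\label{sec:dich}

Our first main result says exactly when restricting the adversary increases the capacity.

\begin{theorem}
\label{thm:dich}
Let $\mN$ be any network with $\mu\ge2t$. If some minimum cut contains a final set of $2t$ vulnerable edges, then $\CC_\infty=\mu-2t$. Otherwise, $\CC_\infty\ge\mu-2t+1$.
\end{theorem}

Together with Proposition~\ref{prop:upper}, this gives the following result. For $\mu=1$ the lower bounds in it are trivial.

\begin{corollary}[Min-Cut Theorem for One Error]
\label{cor:one}
Let $\mN$ be any network and let $t=1$.
\begin{enumerate}
\item If some minimum cut contains a final pair of vulnerable edges, then $\CC_\infty=\mu-2$.
\item If not, but some minimum cut contains a vulnerable edge, then $\CC_\infty=\mu-1$.
\item If no minimum cut contains a vulnerable edge, then $\mu-1\le\CC_\infty\le\mu$.
\end{enumerate}
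\end{corollary}

The cases can be distinguished in polynomial time. An edge lies in a minimum cut if and only if deleting it lowers $\mu$. To test a pair $Z$, delete it, give infinite capacity to the edges preceded by an edge of $Z$, and check whether the min-cut to some terminal is $\mu-2$. Note also that the rate $\mu$, which is the subject of the hardness result of~\cite{HHLK}, is possible only in the third case.

\begin{example}
The network of Example~\ref{ex:feedback} falls under the second case and has $\CC_\infty=2$. The two multicast networks to which the Double-Cut-Set Bound is applied in~\cite{BKR} also fall under this case. For the first we get $\CC_\infty=1$, in agreement with its known capacity $\log_{|\mA|}(|\mA|-1)$. For the second, \cite{BKR} proves $\CC_1<3$ and leaves the value open. We get $\CC_\infty=3$.
\end{example}

In the rest of this section the coefficient systems are constant, that is, $\alpha_{e,e'}\in\R$. A \textbf{scalar run} is a run with values in $\R$. It is \textbf{defined over} a subfield $\LL\subseteq\R$ if its message and its errors have entries in $\LL$. The next lemma limits the number of cancellations in such runs.

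\begin{lemma}
\label{lem:trdeg}
Suppose that the numbers $\alpha_{e,e'}$ are algebraically independent over $\Q$, and let $\LL\subseteq\R$ be a field of finite transcendence degree. For an edge $e$ with tail $V$, let $\rho_e$ be the dimension of the real span of
\[
\{\lambda_V \,:\, \lambda \text{ is a scalar run defined over } \LL \text{ with } \lambda_e=0\}.
\]
Then $\sum_{e\in\mE}\rho_e\le\operatorname{trdeg}_\Q\LL$.
\end{lemma}

\begin{proof}
Adjoin to $\LL$ the vectors $\alpha_e=(\alpha_{e,e'})_{e'}$ one at a time, in the order of the edges. Let $\LL_e$ be the field obtained just before $\alpha_e$ is adjoined. If $\lambda$ is defined over $\LL$, then $\lambda_V$ has entries in $\LL_e$, and $\lambda_e=0$ means $\alpha_e\cdot\lambda_V=-\eps_e(\lambda)$. So $\alpha_e$ satisfies $\rho_e$ affine equations over $\LL_e$ with independent linear parts. Adjoining it raises the transcendence degree by at most $|\inn(V)|-\rho_e$.

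If $N$ is the total number of coefficients, the last field therefore has transcendence degree at most $\operatorname{trdeg}_\Q\LL+N-\sum_e\rho_e$. It also contains $N$ algebraically independent numbers.
\end{proof}

\begin{notation}
Given $(T,W,W')$, let $Z=W\cup W'$. We denote by $\mK$ the space of scalar runs $\kappa$ with $\kappa_T=0$ whose errors vanish outside $Z$. If $W\cap W'=\emptyset$, we let $\tilde\kappa$ be the scalar run with zero message and with errors $\eps_f(\kappa)$ for $f\in W$, $-\eps_f(\kappa)$ for $f\in W'$, and zero elsewhere.
\end{notation}

\begin{proposition}
\label{prop:generic}
Let $k=\mu-2t+1\ge1$, and suppose that no minimum cut contains a final set of $2t$ vulnerable edges. There is a constant integral system of dimension $k$ such that, for each $(T,W,W')$, one of the following holds.
\begin{enumerate}
\item[(a)] Every element of $\mK$ has zero message.
\item[(b)] We have $W\cap W'=\emptyset$ and $\mK=\R\kappa$ with $\kappa_S\ne0$. Moreover, some audible vertex $V$ has $\kappa_V\neq0$ and $\tilde\kappa_V\ne0$.
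\end{enumerate}
\end{proposition}

\begin{proof}
The vectors $\kappa_V$ and $\tilde\kappa_V$ depend linearly on the message and the errors, through matrices whose entries are integer polynomials in the $\alpha_{e,e'}$. Conditions (a) and (b) depend only on the ranks of finitely many matrices obtained by stacking these. Some integer point avoids the zeros of all their minors that are not identically zero. It thus suffices to prove the alternative for algebraically independent real coefficients.

Suppose that (a) fails. Take $\kappa\in\mK$ with non-zero message, scaled so that one entry of the message is $1$.

\smallskip
\underline{Step 1}: \textit{$\kappa$ determines a minimum cut.}
Let $s\le2t$ be the number of non-zero errors of $\kappa$. The field $\LL$ generated by its message and its errors has transcendence degree at most $k-1+s$. Let $P=\{V:\kappa_V\ne0\}$, and let $\mE'$ be the set of edges from $P$ to its complement. Since $S\in P$ and $T\notin P$, this is an edge-cut. Every $e\in\mE'$ has $\kappa_e=0$, and hence $\rho_e\ge1$. By Lemma~\ref{lem:trdeg},
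\begin{equation}
\label{eq:count}
\mu\ \le\ |\mE'|\ \le\ \sum_e\rho_e\ \le\ k-1+s .
\end{equation}
The right-hand side is at most $\mu$, so equality holds throughout. Thus $s=2t$, the sets $W$ and $W'$ are disjoint, and $\mE'$ is a minimum cut. Furthermore $\rho_e=1$ on $\mE'$ and $\rho_e=0$ elsewhere. This gives the following property.
\begin{enumerate}
\item[$(*)$] Let $\lambda$ be defined over $\LL$ and let $e$ have tail $V$. If $\lambda_V\ne0$ and $\lambda_e=0$, then $e\in\mE'$ and $\lambda_V\in\R\kappa_V$.
\end{enumerate}
By minimality, each $e\in\mE'$ lies on a path from $S$ to $T$ that contains no other edge of $\mE'$.

\smallskip
\underline{Step 2}: \textit{$\mK=\R\kappa$, and the head of each $f\in Z$ is audible.}
Step 1 shows that every element of $\mK$ with non-zero message has non-zero errors on all of $Z$. No non-zero element of $\mK$ has zero message, since subtracting a multiple of it from $\kappa$ would cancel an error. Hence $\eps_f$ is injective on $\mK$ for each $f\in Z$, and $\dim\mK=1$.

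Now consider the scalar run with zero message and error $1$ on $f$, in which the errors on the other edges of $Z$ are chosen successively to make the values on those edges zero. If the head of $f$ were not audible, this would be a non-zero element of $\mK$ with zero message.

\smallskip
\underline{Step 3}: \textit{$\tilde\kappa_f\ne0$ for each $f\in Z$.}
Let $V$ be the tail of $f$, and write $\eps_f(\tilde\kappa)=\sigma\eps_f(\kappa)$ with $\sigma=\pm1$. Suppose that $\tilde\kappa_f=0$. The error on $f$ is non-zero, so $\tilde\kappa_V\ne0$. By $(*)$ we have $f\in\mE'$ and $\tilde\kappa_V=c\kappa_V$ for some $c\in\R$. Comparing the equations $\kappa_f=0$ and $\tilde\kappa_f=0$ gives $c=\sigma$.

The run $\lambda=\kappa-\sigma\tilde\kappa$ is defined over $\LL$ and has $\lambda_S\ne0$ and $\lambda_V=0$. But there is a path from $S$ to $V$ that avoids $\mE'$, and by $(*)$ the run $\lambda$ stays non-zero along it. This is a contradiction.

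\smallskip
\underline{Step 4}: \textit{the vertex in (b).}
If some $f\in Z$ has its head in $P$, then this head has the required properties by Steps 2 and 3. Otherwise, each $f\in Z$ has $\kappa_f=0$ and $\eps_f(\kappa)\ne0$. Its tail then lies in $P$, and so $Z\subseteq\mE'$.

By hypothesis, $Z$ is not final in $\mE'$. Take a shortest path that starts with an edge $f\in Z$ and ends with an edge $g\in\mE'\setminus Z$. It contains no other edge of $\mE'$. Let $V\in P$ be the tail of $g$. Step 3 and $(*)$ give $\tilde\kappa_V\ne0$. Finally, $V$ is audible because some path from $S$ to $T$ meets $\mE'$ only in $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The first statement follows from Proposition~\ref{prop:upper} and the classical bound $\CC_\infty\ge\mu-2t$; see~\cite{CY,SKK}. For the second, by Proposition~\ref{prop:finite} it suffices to show that the system of Proposition~\ref{prop:generic} is separating.

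Let $y$ and $y'$ be confusable. Each real coordinate of $y-y'$ is a scalar run in $\mK$. In case (a) the messages are equal. In case (b) there is $d\in\R[z]^n$ with $y_e-y'_e=\kappa_e d$ for all $e$. Suppose that $d\ne0$.

Equip $\R[z]^n$ with the coefficientwise inner product, and define a scalar run $u$ by $u_e=\langle d,\,y_e+y'_e\rangle$. As $W$ and $W'$ are disjoint, $u$ has the same errors as $\|d\|^2\tilde\kappa$. If $V=S$ or $V$ is audible, then for all $e,e'\in\inn(V)$ we have
\[
\kappa_eu_{e'}+\kappa_{e'}u_e=2\langle y_e,y_{e'}\rangle-2\langle y'_e,y'_{e'}\rangle=0 .
\]
When $\kappa_e\ne0$, taking $e'=e$ gives $u_e=0$, and then $u_{e'}=0$ for all $e'$. In other words, $\kappa_V\ne0$ implies $u_V=0$. At the source this shows that $u$ has zero message, so $u=\|d\|^2\tilde\kappa$. At the vertex provided by (b) it then gives $\tilde\kappa_V=0$, a contradiction.
\end{proof}

\section{Errors as Erasures and a Cut-Set Lower Bound}
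\label{sec:erase}

The previous proof relies on $\mK$ having dimension one, which limits its gain over end-to-end coding to one symbol. We now use polynomial coefficients to obtain larger gains.

For a terminal $T$ and a set $I\subseteq\mE$, let $r_T(I)$ be the largest number of edge-disjoint paths that start with an edge of $I$ and end at $T$. This is the rank of an error pattern in the sense of~\cite{Zhang}. We write $\mN-F$ for the graph obtained by deleting the edges in $F$.

\begin{definition}
Let $T$ be a terminal, let $W,W'$ be attack sets, and put $Z=W\cup W'$. A subset $F$ of the symmetric difference $W\triangle W'$ is \textbf{exposed} if:
\begin{enumerate}
\item[(E1)] no edge of $Z\setminus F$ precedes an edge of $F$;
\item[(E2)] $r_T(Z)=r_T(Z\setminus F)+|F|$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:erase}
Let $\mN$ be any network and let $k\ge1$ be an integer. Suppose that for each $(T,W,W')$ there is an exposed set $F$ with
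\[
k\ \le\ \mincut_{\mN-F}(S,T)-r_T\big((W\cup W')\setminus F\big).
\]
Then $\CC_\infty\ge k$.
\end{theorem}

The empty set is always exposed, and it gives the usual bound for linear codes. The theorem says that exposed edges may be deleted from the network instead of being subtracted from its min-cut. Before the proof, we derive an explicit consequence. Define
\[
\nu=\min_{\mE'}\Big(|\mE'|-t-\min\big\{t,\lfloor v(\mE')/2\rfloor\big\}\Big),
\qquad
\gamma=\min_{\mE'}\Big(|\mE'|-\min\{t,v(\mE')\}\Big),
\]
where $\mE'$ ranges over all edge-cuts.

\begin{corollary}[Cut-Set Lower Bound]
\label{cor:nu}
Suppose that:
\begin{enumerate}
\item[(A)] no vulnerable edge precedes another one;
\item[(B)] $r_T(Z)=|Z|$ for every terminal $T$ and every set $Z$ of at most $2t$ vulnerable edges, each of which lies on a path to $T$.
\end{enumerate}
Then
\[
\gamma-t\ \le\ \nu\ \le\ \CC_\infty\ \le\ \gamma .
\]
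If the minimum defining $\nu$ is attained by a cut that contains a final set of $2t$ vulnerable edges, then $\CC_\infty=\nu$.
\end{corollary}

\begin{proof}
The first inequality holds cut by cut. The upper bounds on $\CC_\infty$ follow from Proposition~\ref{prop:upper}. To prove $\CC_\infty\ge\nu$, we may assume $\nu\ge1$. Given $(T,W,W')$, let $F$ consist of the edges of $W\triangle W'$ that lie on a path to $T$. This set is exposed by (A) and (B). Since $|F|+2|W\cap W'|\le2t$, we have
\[
r_T\big((W\cup W')\setminus F\big)\ \le\ |W\cap W'|\ \le\ t-\lceil|F|/2\rceil .
\]
If $K$ separates $S$ from $T$ in $\mN-F$, then $K\cup F$ is an edge-cut of $\mN$. Therefore
\[
\nu\ \le\ |K|+|F|-t-\lfloor|F|/2\rfloor\ =\ |K|-\big(t-\lceil|F|/2\rceil\big).
\]
Hence Theorem~\ref{thm:erase} applies with $k=\nu$.
\end{proof}

Condition (A) holds when the vulnerable edges leave the source, which is the main setting of~\cite{BKR}. More generally, it holds when they lie between two consecutive layers of a layered network.

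\begin{proof}[Proof of Theorem~\ref{thm:erase}]
We construct an integral separating system of dimension $k$ and apply Proposition~\ref{prop:finite}.

\smallskip
\underline{Step 1}: \textit{two families of paths.}
Fix $(T,W,W')$ and a set $F$ as in the statement, and let $I=Z\setminus F$. The first family consists of $r_T(Z)$ edge-disjoint paths from $Z$ to $T$. By (E2), their first edges form a set $F\cup I_0$ with $I_0\subseteq I$ and $|I_0|=r_T(I)$. The path starting with $f\in F$ contains no other edge of $F$. It contains no edge of $I$ either, as otherwise there would be $r_T(I)+1$ disjoint paths from $I$. So the head of every $f\in F$ is audible.

The second family consists of $k+|I_0|$ edge-disjoint paths to $T$ that avoid $F$ and whose first edges are the virtual edges and the edges of $I_0$. To see that it exists, delete $F$ and make a new vertex $S^*$ the tail of these $k+|I_0|$ edges. Let $K$ separate $S^*$ from $T$. If $K$ contains all virtual edges, then it also meets the $|I_0|$ paths of the first family that start in $I_0$, and so $|K|\ge k+|I_0|$. Otherwise, $K$ meets every path from $S$ to $T$ in $\mN-F$. Indeed, such a path yields a path from $S^*$, by starting at its last edge in $I_0$ or, if it has none, by prefixing a virtual edge outside $K$. The hypothesis again gives $|K|\ge k+|I_0|$. The family now exists by Menger's theorem.

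\smallskip
\underline{Step 2}: \textit{the coefficient system.}
Assign a different integer to each of the finitely many families obtained as $(T,W,W')$ varies. By interpolation and clearing denominators, there are an integer $D\ge1$ and polynomials $\alpha_{e,e'}\in\Z[z]$ with the following property. At the integer assigned to a family, $\alpha_{e,e'}$ takes the value $D$ if $e'$ and $e$ are consecutive on one of its paths, and the value $0$ otherwise.

Let $y,y'$ be confusable for $(T,W,W')$, with messages $m=(m_1,\ldots,m_k)$ and $m'$. Put $d=m-m'$ and $\delta_f=\eps_f(y)-\eps_f(y')$. Suppose that $d\ne0$, and let $\Lambda\subseteq\R^n$ be the span of all coefficients of $d_1,\ldots,d_k$.

\smallskip
\underline{Step 3}: \textit{the coefficients of $\delta_f$ lie in $\Lambda$ for all $f\in F$.}
Let $A$ be the transfer matrix from the message to $T$. For $J\subseteq\mE$, let $B_J$ be the transfer matrix from the errors on $J$ to $T$. Their entries lie in $\Z[z]$, and $Ad+B_I\delta_I+B_F\delta_F=0$.

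Evaluating at the integer of the first family shows that the columns of $B_{I_0\cup F}$ are independent over $\R(z)$. By Menger's theorem, all paths from $I$ to $T$ pass through some set of $r_T(I)$ edges, so $B_I$ has rank at most $|I_0|$. Its columns are thus spanned by those of $B_{I_0}$. Consequently
\begin{equation}
\label{eq:kernel}
Ad+B_{I_0}\eta+B_F\delta_F=0
\end{equation}
for some $\eta$ with entries in $\R(z)^n$. Take the inner product of~\eqref{eq:kernel} with any $\theta\in\Lambda^\perp$. The first term vanishes, and the independence of the columns gives $\langle\theta,\delta_f\rangle=0$ for all $f\in F$.

\smallskip
\underline{Step 4}: \textit{some error appears at a lower order than $d$.}
Let $z_0$ be the integer of the second family. Write $p^{(j)}$ for the coefficient of $(z-z_0)^j$ in a polynomial $p$. Keep only the rows of~\eqref{eq:kernel} indexed by the last edges of the paths in this family. At $z_0$, the resulting square submatrix of $(A\mid B_{I_0})$ is diagonal and invertible, while the submatrix of $B_F$ is zero.

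Solving for $d$, we find that each $d_i$ is a combination of the $\delta_f$, $f\in F$, whose coefficients are rational functions vanishing at $z_0$. In particular, these $\delta_f$ are not all zero. Let $j$ be their least order of vanishing at $z_0$. Then
\begin{equation}
\label{eq:low}
m_i^{(h)}=m_i'^{\,(h)}\qquad\text{for all $i$ and all $h\le j$.}
\end{equation}

\smallskip
\underline{Step 5}: \textit{this error changes a norm.}
The equality $G_S(y)=G_S(y')$ also holds for the coefficients at $z_0$, since these are fixed linear combinations of the ordinary coefficients. Together with~\eqref{eq:low}, it gives, for $h\le j$ and all $i,l,h'$,
\[
\big\langle m_i^{(h)},d_l^{(h')}\big\rangle
=\big\langle m_i^{(h)},m_l^{(h')}\big\rangle-\big\langle m_i'^{\,(h)},m_l'^{\,(h')}\big\rangle=0 .
\]
So all the vectors in~\eqref{eq:low} lie in $\Lambda^\perp$.

Let $f$ be the first edge of $F$ with $\delta_f^{(j)}\ne0$. By symmetry we may assume $f\in W\setminus W'$. By (E1), any edge $g\in Z$ that precedes $f$ lies in $F$. Hence one of $\eps_g(y)$ and $\eps_g(y')$ is zero and the other is $\pm\delta_g$, which vanishes to order greater than $j$. These errors do not contribute to the $j$th coefficient on $f$. It follows that
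\[
y_f'^{\,(j)}=x\qquad\text{and}\qquad y_f^{(j)}=x+\delta_f^{(j)},
\]
where $x$ is a linear combination of the vectors in~\eqref{eq:low}. Since $x\in\Lambda^\perp$ and $\delta_f^{(j)}\in\Lambda\setminus\{0\}$, we obtain
\[
\big\|y_f^{(j)}\big\|^2=\|x\|^2+\big\|\delta_f^{(j)}\big\|^2>\big\|y_f'^{\,(j)}\big\|^2 .
\]
The Gram data of $y$ and $y'$ thus differ at the head of $f$, which is audible by Step 1. This contradicts confusability.
\end{proof}

\begin{remark}
The proofs of Proposition~\ref{prop:finite} and Theorem~\ref{thm:erase} never use the form of the attack sets. The theorem therefore holds for an arbitrary family of them. This includes the outgoing edges of adversarial nodes~\cite{KTT} and the bundles of parallel edges that represent links of unequal capacities~\cite{KHEA}.
\end{remark}

\section{The Capacity of Window Networks}
\label{sec:window}

We can now justify the claims of Section~\ref{sec:motiv}. They also show that Corollary~\ref{cor:nu} is sharp.

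\begin{theorem}
\label{thm:window}
Let $a\ge b\ge2t$. The network $\mathfrak W_{a,b}$ has $\nu=\min\{a-2t,\,b-t\}$. If $b\ge a-t$, then $\CC_\infty=a-2t$. In all cases, for every positive integer $\ell$ with $\ell^2t\le a$ we have
\[
\nu\ \le\ \CC_\infty\ \le\ \nu+\frac{2(a-b+t)}{\ell}.
\]
\end{theorem}

\begin{proof}
Put $w=a-b$. If $1\le i_1<\cdots<i_b\le a$, then $j\le i_j\le j+w$, so there is an edge from $V_{i_j}$ to $R_j$. Hence any $b$ source edges are the first edges of disjoint paths to $T$. This proves (B), and (A) is clear.

It also shows that an edge-cut with $v$ vulnerable edges has size at least $v+\min\{b,a-v\}$. The formula for $\nu$ follows, the minimum being attained by $\out(S)$ or by $\inn(T)$. Corollary~\ref{cor:nu} gives $\CC_\infty\ge\nu$, and Proposition~\ref{prop:upper} gives $\CC_\infty\le a-2t$. It remains to show that every unambiguous code, over any alphabet, has rate $k\le b-t+2(w+t)/\ell$. We may assume $k\ge b-t$.

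Let $X$ be a uniformly random codeword and let $Y$ be the error-free input of $T$. With entropies in base $|\mA|$, we have $H(X)=H(Y)=k$. Choose $\ell$ disjoint intervals of $\ell t$ source edges each. For such an interval, let $X'$ be the corresponding part of $X$. Let $Y'$ consist of the outputs of those $R_j$ that depend only on this interval; their number is some $b'\ge\ell t-w$. Put
\[
\eta_1=\ell t-H(X'),\qquad \eta_2=b'-H(Y').
\]
By subadditivity, the sum of $\eta_1+\eta_2$ over the intervals is at most $(a-k)+(b-k)\le w+2t$. Fix an interval with $\eta_1+\eta_2\le(w+2t)/\ell$.

Split $X'$ into blocks $X_1,\ldots,X_\ell$ of $t$ symbols, and let $X_{-i}$ denote $X'$ without $X_i$. Since $Y'$ is a function of $X'$,
\[
H(Y'\mid X_{-i})=H(X_i\mid X_{-i})-H(X_i\mid X_{-i},Y')\ \ge\ t-\eta_1-H(X_i\mid X_1,\ldots,X_{i-1},Y').
\]
The last terms sum over $i$ to $H(X'\mid Y')\le w+\eta_2$. So for some $i$,
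\[
H(Y'\mid X_{-i})\ \ge\ t-\eta_1-\frac{w+\eta_2}{\ell}\ \ge\ t-\frac{2(w+t)}{\ell}.
\]

Let the adversary replace $X_i$ by a fresh sample from its conditional distribution given $X_{-i}$, and let $Y^*$ be the resulting input of $T$. Then $H(Y^*\mid X)\ge H(Y'\mid X_{-i})$. On the other hand, $Y^*$ determines $X$, so $H(Y^*\mid X)=H(Y^*)-k\le b-k$. The claimed bound on $k$ follows.
\end{proof}

\begin{remark}
Let $b=a-2t$. Then $\gamma=b$, and no bound in Proposition~\ref{prop:upper} is smaller than $b$, whereas $\CC_\infty\le b-t+6t/\ell$. So the constant $t$ in Corollary~\ref{cor:nu} cannot be reduced. The 2-level network that~\cite{BKR} associates with $\mathfrak W_{a,b}$ has a single intermediate node, with $a$ incoming and $b$ outgoing edges. It has the same $\nu$ and $\gamma$, and it achieves the rate $b$ by decoding an MDS code at that node. Both ends of the interval $[\nu,\gamma]$ are therefore needed. Moreover, the reduction from three levels to two can lose almost $t$ symbols over every alphabet.
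\end{remark}

\section{Conclusions and Future Research Directions}
\label{sec:open}

We showed that a linear code with inner product headers beats the end-to-end rate, over large alphabets, in every network where this is possible. For one error, it achieves the limiting capacity whenever the adversary can reach a minimum cut. For any number of errors, under conditions (A) and (B), it gives an approximate min-cut theorem with the optimal additive constant. Three questions remain open.

\begin{enumerate}
\item Does $\CC_\infty\ge\nu$ hold in every network? Corollary~\ref{cor:one} shows that it does for $t=1$. For $t\ge2$ we have proved it only under (A) and (B). The obstacle is an error common to both runs, which can destroy the orthogonality in Step 5 of the proof of Theorem~\ref{thm:erase}.
\item In the third case of Corollary~\ref{cor:one} we determine the capacity only to within one symbol. In view of~\cite{HHLK}, exact formulas should be sought for structured classes of networks.
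\item Our lower bounds are asymptotic, and the headers can be long in large networks. It would be useful to find the true rate of convergence of $\CC_1$ to $\CC_\infty$, and schemes that work over alphabets of moderate size.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BKR} A.~Beemer, A.~B.~K\i l\i\c{c}, and A.~Ravagnani. Network decoding. arXiv:2205.14655, 2022.

\bibitem{BR} A.~Beemer and A.~Ravagnani. The curious case of the Diamond Network. arXiv:2107.02144, 2021.

\bibitem{Beh} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \textit{Proc. Natl. Acad. Sci. USA}, 32:331--332, 1946.

\bibitem{CMRS} G.~Cotardo, G.~L.~Matthews, A.~Ravagnani, and J.~Shapiro. Multishot capacity of networks with restricted adversaries. arXiv:2506.03361, 2025.

\bibitem{FKW} X.~Fan, O.~Kosut, and A.~B.~Wagner. Variable packet-error coding. arXiv:1608.01408, 2016.

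\bibitem{HKKR} C.~Hojny, A.~B.~K\i l\i\c{c}, S.~Kurz, and A.~Ravagnani. Capacity of non-separable networks with restricted adversaries. arXiv:2603.08246, 2026.

\bibitem{HHLK} W.~Huang, T.~Ho, M.~Langberg, and J.~Kliewer. Single-source/sink network error correction is as hard as multiple-unicast. arXiv:1410.1905, 2014.

\bibitem{KHEA} S.~Kim, T.~Ho, M.~Effros, and A.~S.~Avestimehr. Network error correction with unequal link capacities. arXiv:1011.3870, 2010.

\bibitem{KM} R.~Koetter and M.~M\'edard. An algebraic approach to network coding. \textit{IEEE/ACM Trans. Netw.}, 11(5):782--795, 2003.

\bibitem{KTT} O.~Kosut, L.~Tong, and D.~Tse. Polytope codes against adversaries in networks. arXiv:1112.3307, 2011.

\bibitem{Kurz} S.~Kurz. Capacity of an infinite family of networks related to the diamond network for fixed alphabet sizes. arXiv:2212.00060, 2022.

\bibitem{RK} A.~Ravagnani and F.~R.~Kschischang. Adversarial network coding. arXiv:1706.05468, 2017.

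\bibitem{SKK} D.~Silva, F.~R.~Kschischang, and R.~K\"otter. A rank-metric approach to error control in random network coding. \textit{IEEE Trans. Inf. Theory}, 54(9):3951--3967, 2008.

\bibitem{CY} R.~W.~Yeung and N.~Cai. Network error correction, Parts I and II. \textit{Commun. Inf. Syst.}, 6(1):19--54, 2006.

\bibitem{Zhang} Z.~Zhang. Linear network error correction codes in packet networks. \textit{IEEE Trans. Inf. Theory}, 54(1):209--218, 2008.

\end{thebibliography}

\end{document}
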